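\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Var}{Var}

\title{Near-supercritical percolation of averages:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give the edges of the complete graph on $n$ vertices independent exponential weights of mean $n$.
Ding and Goswami (2015) proved that, for small fixed $\eta>0$, the longest path of average weight
at most $1/\e+\eta$ has length $n\exp(-\Theta(1/\sqrt\eta))$ with high probability. We give a
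short, self-contained proof. Both bounds come from one explicit solution of the equation
$h'(x)=\mu h(x+1)$, used once to count paths and once as a potential for a depth-first search.
The proof also gives the sharp constant in the exponent, which is due to A\"id\'ekon and Hu (2025).
\end{abstract}

\section{Introduction}

In the \emph{stochastic mean-field} model, the edges $(u,v)$ of the complete undirected graph on
$\{1,\dots,n\}$ carry independent exponential weights $W_{(u,v)}$ of mean $n$. A \emph{path} is a
sequence $\gamma=(v_0,\dots,v_j)$ of distinct vertices. Its length and total weight are
\[
\len(\gamma)=j\qquad\text{and}\qquad W(\gamma)=\sum_{i=1}^{j}W_{(v_{i-1},v_i)}\,.
\]
The path is \emph{$\lambda$-light} if $W(\gamma)\le\lambda\len(\gamma)$, and we write
\[
L(n,\lambda)=\max\{\len(\gamma):\gamma\text{ is a $\lambda$-light path}\}\,.
\]
The purpose of this paper is to give a simple proof of the following theorem.

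\begin{theorem}\label{thm}
Let $C_*=\pi/\sqrt{2\e}$ and take any constants $C_1>C_*>C_2>0$, for instance $C_1=2$ and $C_2=1$.
There is $\eta^*>0$ such that, for $\lambda=1/\e+\eta$ with $0<\eta\le\eta^*$,
\begin{equation}\label{eq-main}
\lim_{n\to\infty}\P\big(n\e^{-C_1/\sqrt\eta}\le L(n,\lambda)\le n\e^{-C_2/\sqrt\eta}\big)=1\,.
\end{equation}
\end{theorem}

With unspecified absolute constants $C_1$ and $C_2$, this is the main theorem of Ding and Goswami
\cite{DG15}. The threshold $1/\e$, above which $L(n,\lambda)$ becomes linear in $n$, was found by
Aldous \cite{Aldous98}, and \eqref{eq-main} disproves the power law in $\eta$ that he later
predicted \cite{Aldous05}. Ding \cite{Ding13} showed that the critical window has width of order
$(\log n)^{-2}$. The related problem of the cycle of minimum mean weight was studied by Mathieu and
Wilson \cite{MW13} and by Ding, Sun and Wilson \cite{DSW}. The constant $C_*$ was identified by
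A\"id\'ekon and Hu \cite{AH25}. Their results also cover the critical window and the case where
$\eta$ tends to $0$ with $n$, neither of which is treated here.

We know of two earlier proofs of \eqref{eq-main}, those of \cite{DG15} and \cite{AH25}. Both obtain
the upper bound from a union bound over paths of linear length, which requires large deviation
estimates for the weights along such a path. For the lower bound, \cite{DG15} finds many disjoint
short light paths, using two second moment computations, random walk bridge estimates from
\cite{Ding13} and Tur\'an's theorem, and then links them through a reserved set of vertices. In
\cite{AH25}, an exploration of the graph is coupled with a branching random walk with selection,
whose displacement then has to be estimated. The proof below needs none of these steps. Its only
probabilistic tools are first moments and Chebyshev's inequality for martingales.

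\medskip
\noindent{\bf Main ideas of our proofs.}
Fix a number $\mu$ slightly above $1/\e$, and let an edge of weight $W$ earn $1-W/\mu$. Suppose
that a path has earned $x$ so far. The totals earned by its one-edge extensions are then spread
over $[0,x+1]$ with intensity about $\mu$. Hence, if
\[
h(x)=\mu\int_0^{x+1}h(z)\,dz\,,
\]
the sum of $h$ over paths that have never been in debt is roughly conserved in mean as the paths
grow. This equation has an explicit solution, an exponential times a sine. It rises from $h(0)=1$
to a maximum of about $\e^R$ at a point $R\approx C_*/\sqrt{\mu-1/\e}$. This is the source of the
stretched exponential in \eqref{eq-main}.

For the upper bound we take $\mu$ a little larger than $\lambda$. A $\lambda$-light path then earns
at a linear rate. It must therefore, deterministically, contain linearly many disjoint subpaths
that earn about $R$ without going into debt. By conservation of $h$, the whole graph has only about
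$n\e^{-R}$ such subpaths. This is done in Section~\ref{sec-upper}.

For the lower bound we take $\mu$ a little smaller than $\lambda$ and run a depth-first search that
never goes into debt. Each vertex may inspect a fixed number of edges, and we value each unused
inspection by $h$ of the vertex's credit. The total value has a positive drift, and all of it is
held by the vertices of the current path. No single vertex can hold much, so the path becomes long.
This is done in Section~\ref{sec-lower}.

Several ingredients come from earlier work. The scarcity of very light subpaths is also behind the
upper bounds in \cite{Ding13,DG15,DSW,AH25}. Exponentials times sines are standard for branching
random walks with killing or selection \cite{BD97,BG11}, and the closely related eigenfunctions of
the exponential walk killed outside an interval are computed in \cite{DSW}. The analysis of a
depth-first search one edge at a time follows Krivelevich and Sudakov \cite{KS13}, who used it to
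find long paths in $G(n,p)$. Depth-first search above a barrier in a weighted tree appears in
Pemantle \cite{Pemantle09}, and concentration by vertex exposure is due to Shamir and Spencer
\cite{SS87}. What we add is the potential \eqref{eq-potential}, and the observation that measuring
weights against some $\mu>\lambda$ makes the union bound over long paths unnecessary.

\medskip
\noindent{\bf Notation convention.}
A single vertex is a path of length $0$. The \emph{initial segments} of $(v_0,\dots,v_j)$ are the
paths $(v_0,\dots,v_i)$ with $0\le i\le j$. We write $x\wedge y=\min\{x,y\}$. The phrases ``with
high probability'' and ``for large $n$'' refer to $n\to\infty$ with all other parameters fixed. We
write $o_\eta(1)$ for a quantity that does not depend on $n$ and tends to $0$ as $\eta\downarrow0$.

\section{Proof of the upper bound}\label{sec-upper}

We begin with the function used in both bounds. Given a real number $R\ge2$, set
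\begin{equation}\label{eq-def}
\theta=\frac{\pi}{R+2}\,,\qquad a=\theta\cot\theta\,,\qquad
\mu=\frac{\theta}{\sin\theta}\,\e^{-a}\,,\qquad
h(x)=\e^{ax}\,\frac{\sin(\theta(x+1))}{\sin\theta}\,.
\end{equation}
Note that $0<a<1$ and $h(0)=1$. As $\theta\to0$ we have $a=1-\theta^2/3+O(\theta^4)$ and
$\theta/\sin\theta=1+\theta^2/6+O(\theta^4)$, so that
\begin{equation}\label{eq-mu}
\mu=\e^{-1}\big(1+\theta^2/2+O(\theta^4)\big)\,.
\end{equation}
In particular, if $\lambda=1/\e+\eta$ and $R=C/\sqrt\eta$ for a constant $C>0$, then
\begin{equation}\label{eq-gap}
a=1+o_\eta(1)\qquad\text{and}\qquad\mu-\lambda=\big(C_*^2/C^2-1+o_\eta(1)\big)\,\eta\,.
\end{equation}

\begin{lemma}\label{lem-h}
For $0\le x\le R$ we have $h(x)\ge\e^{ax}\ge1$ and
\begin{equation}\label{eq-h}
h(x)=\mu\int_0^{x+1}h(z)\,dz\,.
\end{equation}
For $0\le x\le R+1$ we have $0\le h(x)\le h(R)\le\e^R$.
\end{lemma}

\begin{proof}
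By the addition formula for the sine,
\[
h'(x)=\frac{\theta\,\e^{ax}}{\sin^2\theta}
\big(\cos\theta\,\sin(\theta(x+1))+\sin\theta\,\cos(\theta(x+1))\big)
=\frac{\theta\,\e^{ax}}{\sin^2\theta}\,\sin(\theta(x+2))=\mu\,h(x+1)\,.
\]
Since $h(-1)=0$, integrating from $-1$ to $x$ gives \eqref{eq-h}. As $\theta(R+2)=\pi$, the same
formula shows that $h$ increases on $[0,R]$ from $1$ to $h(R)=\e^{aR}\le\e^R$, and decreases on
$[R,R+1]$ to $0$. Finally, for $0\le x\le R$ we have $\theta\le\theta(x+1)\le\pi-\theta$, and hence
$h(x)\ge\e^{ax}$.
\end{proof}

Define the \emph{surplus} of a path by
\[
S(\gamma)=\len(\gamma)-W(\gamma)/\mu\,.
\]
It is additive along the path, and each edge contributes at most $1$. Call a path \emph{confined}
if all its initial segments have surplus in $[0,R-1]$. A \emph{crossing} is a path of surplus
greater than $R-1$ obtained by adding one edge at the end of a confined path. Thus the surplus of a
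crossing lies in $(R-1,R]$. Let $D$ be the maximum number of pairwise vertex-disjoint crossings.

\begin{lemma}\label{lem-few}
With high probability, $D\le2n\e^{-a(R-1)}$.
\end{lemma}

\begin{proof}
Let $A_j$ be the sum of $h(S(\gamma))$ over confined paths $\gamma$ of length $j$, and let $B_j$ be
the same sum over crossings of length $j$. Then $A_0=n$. The paths that contribute to
$A_{j+1}+B_{j+1}$ are the one-edge extensions, with nonnegative surplus, of confined paths of
length $j$. A fixed path $\gamma$ has at most $n$ extensions. Given the weights on $\gamma$, the
surplus of each extension is at most $S(\gamma)+1$ and has density at most $\mu/n$. So
\eqref{eq-h} gives
\[
\E A_{j+1}+\E B_{j+1}\le
\E\sum_{\substack{\gamma\text{ confined}\\ \len(\gamma)=j}}\mu\int_0^{S(\gamma)+1}h(z)\,dz
=\E A_j\,.
\]
Summing over $j$, we get $\sum_{j\ge1}\E B_j\le n$. By Lemma~\ref{lem-h}, every crossing
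contributes at least $\e^{a(R-1)}$ to $\sum_j B_j$. Therefore $\E D\le n\e^{-a(R-1)}$.

Next, $D$ is a function of the independent vectors $Y_v=(W_{(u,v)})_{u<v}$, $1\le v\le n$. Changing
$Y_v$ affects only paths through $v$, and a vertex-disjoint family contains at most one of these.
So $D$ changes by at most $1$. The martingale $\E(D\mid Y_1,\dots,Y_v)$ thus has increments bounded
by $1$ in absolute value, and $\Var D\le n$. The lemma follows from Chebyshev's inequality.
\end{proof}

The other half of the argument is deterministic.

\begin{lemma}\label{lem-cut}
Every path $\gamma$ satisfies $S(\gamma)\le(2D+1)R$.
\end{lemma}

\begin{proof}
Walk along $\gamma$ and cut it into pieces as follows. End the current piece as soon as its own
surplus leaves $[0,R-1]$, and start the next piece at the same vertex. Each completed piece either
has negative surplus or is a crossing. There may also be one unfinished piece at the end, of
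surplus at most $R-1$. Among the pieces that are crossings, the first, third, fifth and so on are
vertex-disjoint. Hence at most $2D$ pieces are crossings, and each has surplus at most $R$. Adding
up the surpluses of all pieces proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}: upper bound]
Fix $C\in(C_2,C_*)$ and let $R=C/\sqrt\eta$. By \eqref{eq-gap}, $1-\lambda/\mu$ is positive and of
order $\eta$ when $\eta$ is small. A $\lambda$-light path has
$S(\gamma)\ge(1-\lambda/\mu)\len(\gamma)$. So Lemmas~\ref{lem-few} and~\ref{lem-cut} show that,
with high probability,
\begin{equation}\label{eq-upper}
L(n,\lambda)\le\frac{(2D+1)R}{1-\lambda/\mu}\le\frac{5R\,\e^{-a(R-1)}}{1-\lambda/\mu}\;n\,.
\end{equation}
The coefficient of $n$ equals $\exp(-(C+o_\eta(1))/\sqrt\eta)$, which is at most
$\e^{-C_2/\sqrt\eta}$ for all small $\eta$.
\end{proof}

\section{Proof of the lower bound}\label{sec-lower}

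We keep the notation \eqref{eq-def}, but now assume that $\mu<\lambda$. Define
$\eps\in(0,1/4)$ and integers $k,m,T$ by
\[
\mu=(1-4\eps)\lambda\,,\qquad k=\lfloor\eps n\rfloor\,,\qquad m=n-2k\,,\qquad T=km\,.
\]
We take $n$ large enough that $k\ge1$.

\subsection{A depth-first search for light paths}

The search maintains a path $\gamma$, possibly empty. A vertex is \emph{fresh} if it has never been
on $\gamma$. When a vertex $v$ joins $\gamma$, it receives $m$ \emph{tokens} and a \emph{credit}
$x_v\in[0,R]$. The credit never changes afterwards. Whenever there is a choice of vertex, we take
the one with the smallest label.

\smallskip
\textbf{Initialization.} The path $\gamma$ is empty and all vertices are fresh.

\smallskip
Perform $T$ rounds of the following steps, unless Step 4 halts the search.

\smallskip
\textbf{Step 1.} If $\gamma$ is empty, restart it from a single fresh vertex, with credit $0$.

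\smallskip
\textbf{Step 2.} The last vertex $u$ of $\gamma$ spends one token to inspect an edge $(u,v)$, where
$v$ is fresh and $(u,v)$ has not been inspected before. Put
\[
y=x_u+1-W_{(u,v)}/\lambda\,.
\]
If $y\ge0$, append $v$ to $\gamma$ with credit $x_v=y\wedge R$.

\smallskip
\textbf{Step 3.} As long as $\gamma$ is nonempty and its last vertex has no tokens, delete that
vertex from $\gamma$.

\smallskip
\textbf{Step 4.} If $\gamma$ has more than $k$ vertices, halt.

\begin{lemma}\label{lem-valid}
The steps above can always be carried out, and $\gamma$ is $\lambda$-light whenever it is nonempty.
\end{lemma}

\begin{proof}
At most $T=km$ tokens are ever spent, and each deleted vertex has spent $m$ of them. So at most $k$
vertices are deleted. When Step 1 or Step 2 begins, $\gamma$ has at most $k$ vertices, and hence at
least $n-2k=m$ vertices are fresh. When Step 2 begins, $u$ has a token because of Steps 1 and 3, so
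it has inspected at most $m-1$ edges. Fresh vertices have inspected none. Thus a suitable $v$
exists.

If $\gamma=(v_0,\dots,v_j)$, then $x_{v_0}=0$ and
$x_{v_i}\le x_{v_{i-1}}+1-W_{(v_{i-1},v_i)}/\lambda$ for $1\le i\le j$. Summing over $i$ gives
$0\le x_{v_j}\le j-W(\gamma)/\lambda$.
\end{proof}

\subsection{The search finds a long path}

Let $q_v$ be the number of tokens that $v$ currently holds. We follow the potential
\begin{equation}\label{eq-potential}
\Phi=\sum_{v\in\gamma}q_v\,h(x_v)\,.
\end{equation}

\begin{lemma}\label{lem-long}
With high probability, $L(n,\lambda)\ge\tfrac12\,\eps^2\e^{-R}\,n$.
\end{lemma}

\begin{proof}
Initially $\Phi=0$. Step 1 cannot decrease $\Phi$, and Steps 3 and 4 do not change it. Step 2 of
round $t$ changes it by
\[
\xi_t=m\,h(y\wedge R)\,\mathbf 1_{\{y\ge0\}}-h(x_u)\,.
\]
If the search has halted before round $t\le T$, set $\xi_t=2\eps$ instead.

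Let $\mathcal F_t$ be generated by the weights inspected in the first $t$ rounds. Condition on
$\mathcal F_{t-1}$ and suppose that round $t$ takes place. Then $u$, $v$ and $x_u$ are determined.
The edge $(u,v)$ has not been inspected, so its weight is still exponential with mean $n$. Hence
$y\le x_u+1$, and on $[0,x_u+1]$ the density $f$ of $y$ satisfies
\[
\frac\lambda n\,\e^{-\lambda(R+1)/n}\le f\le\frac\lambda n\,.
\]
We have $m\lambda/n\ge(1-2\eps)\lambda>(1+2\eps)\mu$. So for large $n$, uniformly in $x_u$, we get
$mf\ge(1+2\eps)\mu$ on this interval. By Lemma~\ref{lem-h}, $h(z\wedge R)\ge h(z)\ge0$ there as
well. Therefore
\begin{align}
\E(\xi_t\mid\mathcal F_{t-1})&\ge(1+2\eps)\,\mu\int_0^{x_u+1}h(z)\,dz-h(x_u)
=2\eps\,h(x_u)\ge2\eps\,,\label{eq-drift}\\
\Var(\xi_t\mid\mathcal F_{t-1})&\le m^2\e^{2R}\,\P(y\ge0\mid\mathcal F_{t-1})
\le\lambda(R+1)\e^{2R}\,n\,.\label{eq-var}
\end{align}
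The final bounds in \eqref{eq-drift} and \eqref{eq-var} hold trivially after a halt. Apply
Chebyshev's inequality to the sum of the martingale differences
$\xi_t-\E(\xi_t\mid\mathcal F_{t-1})$. Since $T$ is of order $n^2$, this gives
\[
\P\Big(\sum_{t=1}^T\xi_t<\eps T\Big)\le\frac{\lambda(R+1)\e^{2R}\,n}{\eps^2\,T}\longrightarrow0\,.
\]

Suppose now that $\sum_{t=1}^T\xi_t\ge\eps T$. If Step 4 never halts the search, then at the end
$\Phi\ge\eps T=\eps km$. Each vertex contributes at most $m\e^R$ to $\Phi$, so $\gamma$ has at
least $\eps k\e^{-R}$ vertices. If Step 4 does halt the search, then $\gamma$ has more than $k$
vertices. In both cases Lemma~\ref{lem-valid} gives $L(n,\lambda)\ge\eps k\e^{-R}-1$, which is at
least $\frac12\eps^2\e^{-R}n$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}: lower bound]
Fix $C\in(C_*,C_1)$ and let $R=C/\sqrt\eta$. By \eqref{eq-gap}, when $\eta$ is small we have
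$\mu<\lambda$ and $\eps$ is of order $\eta$. So Lemma~\ref{lem-long} applies, and
$\frac12\eps^2\e^{-R}=\exp(-(C+o_\eta(1))/\sqrt\eta)$ is at least $\e^{-C_1/\sqrt\eta}$ for all
small $\eta$.
\end{proof}

\begin{remark}
A finer choice of $R$ determines $L(n,\lambda)/n$ up to a power of $\eta$. Take
$R+2=C_*/\sqrt\eta\pm1$. Then $aR=R+o_\eta(1)$, and \eqref{eq-mu} gives
$\lambda-\mu=(\pm2/C_*+o_\eta(1))\,\eta^{3/2}$. Use the plus sign in Lemma~\ref{lem-long}, and the
minus sign in \eqref{eq-upper}, which holds whenever $\mu>\lambda$. We obtain absolute constants
$c,c'>0$ such that, for every small fixed $\eta$, with high probability
\[
c\,\eta^{3}\,\e^{-C_*/\sqrt\eta}\le\frac{L(n,1/\e+\eta)}{n}\le c'\,\eta^{-2}\,\e^{-C_*/\sqrt\eta}\,.
\]
\end{remark}

\end{document}
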